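\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dom}[1]{\mathfrak{D}(#1)}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
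\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}

\title{Spectral approximation of strongly continuous families of self-adjoint operators: a short proof by weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ben-Artzi and Holding on the continuity, and the uniform finite-dimensional approximation, of the spectrum in a gap of a strongly continuous family of self-adjoint operators. Both upper and lower semi-continuity are deduced from one elementary fact: weak limits of solutions of the approximate equations solve the limiting equation. No theory of resolvent convergence is needed, and semi-bounded and indefinite operators are treated at once. The original statement requires two corrections, one concerning the endpoints of the gap and one concerning a density assumption. Both are shown to be unavoidable.
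\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
We give a new proof of the main theorem of Ben-Artzi and Holding \cite{BH}, which addresses the following question.

\begin{problem}\label{prob}
Let
\[
\cM^\lambda=\cA^\lambda+\cK^\lambda=
\begin{bmatrix}\cA^\lambda_+&0\\0&-\cA^\lambda_-\end{bmatrix}+\cK^\lambda,\qquad\lambda\in[0,1],
\]
where $\cA^\lambda_\pm$ are positive operators such as $-\Delta+1$ on $\mathbb{R}^d$, and the bounded self-adjoint operator $\cK^\lambda$ is only strongly continuous in $\lambda$. \emph{Can the spectrum of $\cM^\lambda$ between $-1$ and $1$ be recovered from Hermitian matrices, with an error that is uniform in $\lambda$?}
\end{problem}

The question comes from the linearised Vlasov-Maxwell system, where a growing mode corresponds to a value of $\lambda$ at which $\cM^\lambda$ has a kernel \cite{BH2}. The scheme of \cite{BH} is to add a small confining term to $\cA^\lambda$ and then to truncate in the resulting eigenbasis. We keep this scheme and replace its analysis.

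\subsection{The main result}\label{sec:main}
We work in an infinite-dimensional separable Hilbert space $\HH=\HH_+\oplus\HH_-$. Spectra are written $\spec(\cdot)$, domains $\dom{\cdot}$ and weak convergence $\tow$, and $\overline{\mathbb{N}}$ stands for $\mathbb{N}\cup\{\infty\}$. If $\ft$ is a closed non-negative form, then $\ft[u]=\ft[u,u]$, and $\dom{\ft}$ always carries the Hilbert norm $(\ft[u]+\norm{u}^2)^{1/2}$. A \emph{core} of $\ft$ is a dense subspace of $\dom{\ft}$. The hypotheses are numbered as in \cite{BH}.

\medskip
\textbf{i) Sectoriality:} The operators $\cA^\lambda_\pm$ in $\HH_\pm$ are self-adjoint for $\lambda\in[0,1]$, and their forms $\fa^\lambda_\pm$ extend to holomorphic families of type (a). This means that for $\lambda$ in a complex neighbourhood of $[0,1]$ the forms are closed and sectorial on a fixed dense domain, and that $\fa^\lambda_\pm[u,v]$ is holomorphic in $\lambda$ for all $u,v$ in that domain.

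\medskip
\textbf{ii) Gap:} $\spec(\cA^\lambda_\pm)\subset(1,\infty)$ for each $\lambda\in[0,1]$.

\medskip
\textbf{iii) Bounded perturbation:} The operators $\cK^\lambda$ are bounded, self-adjoint and strongly continuous in $\lambda\in[0,1]$. In particular $\kappa:=\sup_\lambda\norm{\cK^\lambda}$ is finite.

\medskip
\textbf{iv) Compactness:} $\cK^\lambda=\cK^\lambda\cP$ for all $\lambda\in[0,1]$, where $\cP=\cP_+\oplus\cP_-$ is bounded and self-adjoint and $\cP_\pm(\cA^\lambda_\pm)^{-1}$ are compact.

\medskip
\textbf{v) Compactification of the resolvent:} Holomorphic families $\fw^\lambda_\pm$ of type (a) are given, non-negative for $\lambda\in[0,1]$. Taking both blocks with a plus sign, put
\[
\fa^\lambda=\fa^\lambda_+\oplus\fa^\lambda_-,\qquad
\fw^\lambda=\fw^\lambda_+\oplus\fw^\lambda_-,\qquad
\fq^\lambda_\eps=\fa^\lambda+\eps\fw^\lambda .
\]
For $\eps>0$ the domain of $\fq^\lambda_\eps$ is $\VV:=\dom{\fa}\cap\dom{\fw}$. For $\eps=0$ the second term is omitted and the domain is $\dom{\fa}$. It is assumed that $\VV$ is dense in $\dom{\fa}$, and that $\dom{\fq^\lambda_\eps}$ embeds compactly in $\HH$ when $\eps>0$. (If $\cA^\lambda$ already has a compact resolvent, take $\fw^\lambda_\pm=0$.)

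\paragraph{The Operators.} Let $\cJ=1\oplus(-1)$. Define $\cA^\lambda_\eps$ by requiring that $\cJ\cA^\lambda_\eps$ be the positive operator associated with $\fq^\lambda_\eps$, and set $\cM^\lambda_\eps=\cA^\lambda_\eps+\cK^\lambda$. These operators are self-adjoint, and $\cM^\lambda_0=\cM^\lambda$.

\paragraph{The Projections.} For $\eps>0$ let $\{e^\lambda_{\eps,k}\}_{k\in\mathbb{N}}$ be an orthonormal basis of eigenvectors of $\cA^\lambda_\eps$, each continuous in $\lambda$. The basis used in \cite[\S3]{BH} is of this kind.\footnote{It is supplied, block by block, by the Rellich-Kato theorem \cite[VII, Theorem 3.9 and Remark 4.22]{Kato}: if the operators associated with a family of type (a) are self-adjoint on a real interval and have compact resolvents, then they have an orthonormal basis of eigenvectors that are analytic on that interval. This serves only to define the approximations. Interlacing the bases of the two blocks gives the projections of \cite[\S5]{BH}.} Let $\cG^\lambda_{\eps,n}$ project orthogonally onto the span of the first $n$ vectors, and let $\widetilde{\cM}^\lambda_{\eps,n}$ be $\cG^\lambda_{\eps,n}\cM^\lambda_\eps$ acting in that span.

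\paragraph{The Spectra.} Let $I=(-1,1)$. In the semi-bounded case $\HH_-=\{0\}$ we also allow $I=(-\infty,1)$. Thus $\partial I$ is $\{-1,1\}$ or $\{1\}$. Fix any $\eps^*>0$ and set
\begin{align*}
\Sigma(\lambda,\eps)&=I\cap\spec(\cM^\lambda_\eps),&&0\le\eps\le\eps^*,\\
\Sigma_\eps(\lambda,n)&=I\cap\spec(\widetilde{\cM}^\lambda_{\eps,n}),&&0<\eps\le\eps^*.
\end{align*}
All these sets lie in $[-1-\kappa,1]$. We compare them using the Hausdorff distance $d_H$, for which $\emptyset$ is infinitely far from every other set, and also using
\[
d_I(X,Y)=d_H(X\cup\partial I,\,Y\cup\partial I).
\]
The latter is a metric on the bounded, relatively closed subsets of $I$. It allows points to enter and leave $I$ through $\partial I$.

\begin{theorem}\label{thm:main}
Assume {\rm(i)-(v)}.
\begin{enumerate}
\item[\rm(a)] With respect to $d_I$, the map $\Sigma$ is jointly continuous, each $\Sigma_\eps(\cdot,n)$ is continuous, and $\Sigma_\eps(\cdot,n)\to\Sigma(\cdot,\eps)$ uniformly on $[0,1]$ as $n\to\infty$.
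\item[\rm(b)] With respect to $d_H$, the maps $\Sigma$ and $\Sigma_\eps(\cdot,n)$ are continuous at every point where the corresponding operator has no eigenvalue on $\partial I$. The convergence is uniform on every compact set of $\lambda$ for which $\cM^\lambda_\eps$ has no eigenvalue on $\partial I$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:corrections}
This is the main theorem of \cite{BH}, together with its semi-bounded version, with two corrections. Read literally, the statement in the arXiv text of \cite{BH} is false.

First, it is phrased with $d_H$ and with no condition at $\partial I$. All three of its assertions can fail when an eigenvalue crosses $\partial I$ (Example \ref{ex:endpoint}). Nothing is lost by using $d_I$: we recover convergence in $d_H$ along every sequence of parameters for which it is true (Remark \ref{rem:exact}).

Second, \cite{BH} asks only that $\VV$ be ``dense'', although the proof in \cite[\S3.2]{BH} uses density in $\dom{\fa}$. We need this reading only for the limit $\eps\downarrow0$. Whenever it fails, that limit is wrong for some $\cK^\lambda$ of rank one (Example \ref{ex:core}).
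\end{remark}

\subsection{Discussion}
In \cite{BH} the two halves of continuity have separate proofs. Lower semi-continuity is derived from strong resolvent convergence. This is established in turn for bounded perturbations (by Neumann series), for the truncations, and for the parameter $\eps$ (by Montel's theorem and Kato's convergence theorem for sectorial forms). The truncations are extended to all of $\HH$, which creates an artificial eigenvalue that has to be moved away. Upper semi-continuity comes from an additional compactness argument for eigenvectors, which also relies on these convergence results. Everything is done for semi-bounded operators and then adapted to two blocks.

The closest later result that we know of is B\"ogli's local convergence theorem \cite[Theorem 2.3]{Bogli}, built on the limiting essential spectrum of Boulton, Boussa\"id and Lewin \cite{BBL}. Like Theorem \ref{thm:main}(b), its conclusion about $d_H$ excludes spectrum on the boundary of the region considered. It takes generalised strong resolvent convergence as a hypothesis and requires the limiting essential spectrum to be located, so using it here would leave both of the above tasks to be done.

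Our point is that the first task can be dropped. An energy estimate lets us pass to weak limits in the equations themselves, with an arbitrary right-hand side (Lemma \ref{lem:weak}). With a right-hand side tending to zero this gives upper semi-continuity. With an eigenvector of the limiting operator as right-hand side it gives lower semi-continuity, since that equation has no solution in the limit. One computation covers $\lambda$, $\eps$ and $n$, and the two signs cost only a factor $\cJ$. The tools are basic Hilbert space theory and the correspondence between closed forms and operators. No convergence theorem for forms, resolvents or spectra is used, nor is Weyl's theorem, and $\lambda$ stays real.

The individual ingredients are not new. The energy estimate, combined with the compactness of $\cP$ on the form domain, is applied to eigenvectors in \cite[\S4]{BH}. Lemma \ref{lem:weak} is a statement about weak graph limits, for which see \cite[\S VIII.7]{RS}. Asking whether approximate eigenvectors tend weakly to zero is Weyl's idea, used for approximations in \cite{BBL,Bogli,LS}; that trial spaces adapted to the unperturbed operator can prevent pollution is discussed in \cite{LS}. Solving an equation by a weak limit of bounded approximate solutions is the classical Galerkin argument.

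The whole proof is contained in Sections \ref{sec:prelim}-\ref{sec:proof}. Section \ref{sec:sharp} justifies the two corrections, and Section \ref{sec:app} returns to the operators that motivated Problem \ref{prob}.

\section{Preliminary results}\label{sec:prelim}
We use the representation theorem \cite[VI, Theorem 2.1]{Kato} in the following form. Let $\cT$ be the operator associated with a densely defined, closed, non-negative form $\ft$. Then $u\in\dom{\cT}$ and $\cT u=h$ if and only if $u\in\dom{\ft}$ and $\ft[u,\phi]=\ip{h}{\phi}$ for all $\phi$ in a core of $\ft$.

Note also that if $u_j\tow u$ in $\HH$ and $\ft[u_j]$ is bounded, then $u\in\dom{\ft}$ and $u_j\tow u$ in $\dom{\ft}$. Indeed, the sequence is bounded in this Hilbert space, and $u$ is its only possible weak limit point.

\begin{lemma}\label{lem:prelim}
Fix $\lambda\in[0,1]$. Then $\cP:\dom{\fa^\lambda}\to\HH$ is compact, and there is a constant $C$ such that
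\begin{equation}\label{eq:lip}
\big|\fq^\mu_\eps[u,v]-\fq^\lambda_\eps[u,v]\big|\le C|\mu-\lambda|\,\fq^\lambda_\eps[u]^{1/2}\,\fq^\lambda_\eps[v]^{1/2}
\end{equation}
for all $\mu\in[0,1]$, $\eps\in[0,\eps^*]$ and $u,v\in\dom{\fq^\lambda_\eps}$.
\end{lemma}
\begin{proof}
Let $\cT=\cP|\cA^\lambda|^{-1/2}$. By (iv), $\cT\cT^*=\cP|\cA^\lambda|^{-1}\cP$ is compact. Hence so is $\cT$, which is the first claim.

Let $\ft$ be $\fa$ or $\fw$. The closed forms $\ft^\mu$ share a domain, so their norms are equivalent by the closed graph theorem. The quotients $(\ft^\mu-\ft^\lambda)/(\mu-\lambda)$, $\mu\in[0,1]\setminus\{\lambda\}$, are therefore bounded forms on $\dom{\ft^\lambda}$. At each pair $(u,v)$ they are bounded in $\mu$, because $\ft^\mu[u,v]$ is smooth in $\mu$. By the uniform boundedness principle their norms are bounded in $\mu$. This gives \eqref{eq:lip}, since $\norm{u}^2$, $\fa^\lambda[u]$ and $\eps\fw^\lambda[u]$ are each at most $\fq^\lambda_\eps[u]$.
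\end{proof}

\section{Weak limits of approximations}\label{sec:weak}
For $\eps\ge0$ put $\cG^\lambda_{\eps,\infty}=1$ and $\widetilde{\cM}^\lambda_{\eps,\infty}=\cM^\lambda_\eps$. Call a convergent sequence
\[
(\lambda_j,\eps_j,n_j)\to(\lambda,\eps,n)\quad\text{in }[0,1]\times[0,\eps^*]\times\overline{\mathbb{N}}
\]
\emph{admissible} if either $n_j=\infty$ for all $j$, or $\eps_j=\eps>0$ for all $j$. Given such a sequence, we abbreviate
\[
\cA_j=\cA^{\lambda_j}_{\eps_j},\qquad \cK_j=\cK^{\lambda_j},\qquad
\cG_j=\cG^{\lambda_j}_{\eps_j,n_j},\qquad \cM_j=\widetilde{\cM}^{\lambda_j}_{\eps_j,n_j},
\]
and write $\cA,\cK,\cG,\cM$ for the same operators at $(\lambda,\eps,n)$. The operator $\cM_j$ is self-adjoint in $\cG_j\HH$. Since this space is invariant under $\cA_j$,
\begin{equation}\label{eq:split}
\cM_ju=\cA_ju+\cG_j\cK_ju,\qquad u\in\dom{\cM_j}=\dom{\cA_j}\cap\cG_j\HH,
\end{equation}
and likewise for $\cM$.

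Moreover, $\cG_j\to\cG$ strongly. Only sequences of the second kind need checking. For $n<\infty$ this is the continuity of the eigenvectors. For $n=\infty$ it suffices to test on a basis, and once $n_j\ge k$ we have
\[
\norm{(1-\cG_j)e^\lambda_{\eps,k}}\le\norm{e^\lambda_{\eps,k}-e^{\lambda_j}_{\eps,k}}\to0 .
\]

\begin{lemma}\label{lem:weak}
Along an admissible sequence, let $u_j\in\dom{\cM_j}$ satisfy $u_j\tow u$ and $\cM_ju_j\tow f$ in $\HH$. Then $u\in\dom{\cM}$, $\cM u=f$, and $\cP u_j\to\cP u$ in norm.
\end{lemma}
\begin{proof}
The adjoints $\cG_j^*=\cG_j$ and $(\cG_j\cK_j)^*=\cK_j\cG_j$ converge strongly, so $\cG_ju_j\tow\cG u$ and $\cG_j\cK_ju_j\tow\cG\cK u$. Hence $u=\cG u$ and, by \eqref{eq:split},
\[
\cA_ju_j\tow g:=f-\cG\cK u .
\]
In particular $\fq^{\lambda_j}_{\eps_j}[u_j]=\ip{\cJ\cA_ju_j}{u_j}$ is bounded. By \eqref{eq:lip} there is then a constant $E$ such that, for large $j$,
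\begin{equation}\label{eq:energy}
\fq^\lambda_{\eps_j}[u_j]=\fa^\lambda[u_j]+\eps_j\fw^\lambda[u_j]\le2\,\fq^{\lambda_j}_{\eps_j}[u_j]\le E .
\end{equation}
Thus $u_j\tow u$ in $\dom{\fa^\lambda}$, and $\cP u_j\to\cP u$ by Lemma \ref{lem:prelim}.

Now fix $\phi\in\VV$. By \eqref{eq:lip} and \eqref{eq:energy},
\begin{equation}\label{eq:test}
\fa^\lambda[u_j,\phi]+\eps_j\fw^\lambda[u_j,\phi]
=\ip{\cJ\cA_ju_j}{\phi}+O(|\lambda_j-\lambda|)\to\ip{\cJ g}{\phi}.
\end{equation}
If $\eps>0$, then \eqref{eq:energy} shows that $u_j\tow u$ in $\dom{\fw^\lambda}$ as well. If $\eps=0$, then \eqref{eq:energy} and the Cauchy-Schwarz inequality give
\[
|\eps_j\fw^\lambda[u_j,\phi]|\le(\eps_jE\,\fw^\lambda[\phi])^{1/2}\to0 .
\]
In both cases $u\in\dom{\fq^\lambda_\eps}$, and \eqref{eq:test} yields $\fq^\lambda_\eps[u,\phi]=\ip{\cJ g}{\phi}$. As $\VV$ is a core of $\fq^\lambda_\eps$, we conclude that $u\in\dom{\cA}$ and $\cA u=g$. Together with $u=\cG u$, this says that $u\in\dom{\cM}$ and $\cM u=f$.
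\end{proof}

The density of $\VV$ in $\dom{\fa}$ mattered only when $\eps=0$. Even then it is not needed if all $\eps_j$ vanish, since one may take any $\phi\in\dom{\fa}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Both halves of continuity are contained in Proposition \ref{prop:main} below. It states that along an admissible sequence, for every real $\sigma\in\overline I$,
\begin{equation}\label{eq:dichotomy}
\begin{aligned}
\lim_{j\to\infty}\dist(\sigma,\spec(\cM_j))&=0&&\text{if }\sigma\in\spec(\cM),\\
\liminf_{j\to\infty}\dist(\sigma,\spec(\cM_j))&>0&&\text{if $\sigma$ is not an eigenvalue of }\cM.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take an admissible sequence and write $S_j=I\cap\spec(\cM_j)$ and $S=I\cap\spec(\cM)$.

\emph{1) Convergence in $d_I$.} Suppose that $d_I(S_j,S)>\delta>0$ along a subsequence. Then one of the sets $S_j,S$ contains a point $\sigma_j$ at distance more than $\delta$ both from the other set and from $\partial I$. Passing to a further subsequence, $\sigma_j\to\sigma\in I$ and the same alternative holds for all $j$. If $\sigma_j\in S_j$, then $\sigma\notin\spec(\cM)$, contrary to the second line of \eqref{eq:dichotomy}. If $\sigma_j\in S$, then $\sigma\in\spec(\cM)$ while $\spec(\cM_j)$ eventually misses a fixed neighbourhood of $\sigma$, contrary to the first line. Hence $d_I(S_j,S)\to0$.

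\emph{2) Convergence in $d_H$.} Suppose that $\cM$ has no eigenvalue on $\partial I$. By \eqref{eq:dichotomy} there is $\delta>0$ such that $\spec(\cM)$ and, for large $j$, $\spec(\cM_j)$ are at distance at least $\delta$ from $\partial I$. Then $d_H(S_j,S)=d_I(S_j,S)$ as soon as the latter is less than $\delta$. So $d_H(S_j,S)\to0$. Steps 1 and 2 prove all the continuity statements.

\emph{3) Uniformity.} Let $d=d_I$ and $\Lambda=[0,1]$, or let $d=d_H$ and let $\Lambda$ be a compact set as in (b). If the convergence were not uniform on $\Lambda$, there would be $n_j\to\infty$ and $\lambda_j\to\lambda$ in $\Lambda$ with $d(\Sigma_\eps(\lambda_j,n_j),\Sigma(\lambda_j,\eps))$ bounded away from zero. But $(\lambda_j,\eps,n_j)$ and $(\lambda_j,\eps,\infty)$ are both admissible, so both sets tend to $\Sigma(\lambda,\eps)$.
\end{proof}

It remains to establish \eqref{eq:dichotomy}.

\begin{proposition}\label{prop:main}
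Along an admissible sequence, let $\sigma\in\overline I$ and $\delta_j=\dist(\sigma,\spec(\cM_j))$.
\begin{enumerate}
\item If $\liminf\delta_j=0$, then $\sigma$ is an eigenvalue of $\cM$.
\item If $\sigma\in\spec(\cM)$, then $\delta_j\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{1)} By (ii) and \eqref{eq:lip} there is $\alpha>0$ such that $\fq^{\lambda_j}_{\eps_j}\ge\fa^{\lambda_j}\ge1+\alpha$ for large $j$. The upper block of $\cA_j$ is then at least $1+\alpha$ and the lower block, if present, is at most $-1-\alpha$, so that
\begin{equation}\label{eq:gap}
\dist(\sigma,\spec(\cA_j))\ge\alpha .
\end{equation}
As $\cM_j$ is self-adjoint, along a subsequence there are unit vectors $u_j\in\dom{\cM_j}$ with $(\cM_j-\sigma)u_j\to0$ and $u_j\tow u$. By Lemma \ref{lem:weak}, $\cM u=\sigma u$ and $\cP u_j\to\cP u$. Using \eqref{eq:gap}, \eqref{eq:split} and $\cK_j=\cK_j\cP$, we find
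\begin{equation}\label{eq:nonzero}
\alpha\le\norm{(\cA_j-\sigma)u_j}\le\norm{(\cM_j-\sigma)u_j}+\kappa\norm{\cP u_j}\to\kappa\norm{\cP u}.
\end{equation}
Hence $u\ne0$.

\emph{2)} Part 1, applied to the constant sequence $(\lambda,\eps,n)$, provides $v\ne0$ with $\cM v=\sigma v$. Suppose that $\delta_j\ge\delta>0$ along a subsequence. Then the equation
\[
(\cM_j-\sigma)u_j=\cG_jv
\]
has a solution with $\norm{u_j}\le\norm{v}/\delta$, and we may assume that $u_j\tow u$. Since $\cG_jv\to\cG v=v$, Lemma \ref{lem:weak} gives $(\cM-\sigma)u=v$. Therefore
\[
\norm{v}^2=\ip{(\cM-\sigma)u}{v}=\ip{u}{(\cM-\sigma)v}=0,
\]
a contradiction.
\end{proof}

\begin{remark}\label{rem:weakgap}
The strictness in (ii) was used only for \eqref{eq:gap}. If merely $\cA^\lambda_\pm\ge1$, then \eqref{eq:gap} still holds for $\sigma\in I$, with $\alpha=\dist(\sigma,\partial I)$. So Proposition \ref{prop:main} remains true for $\sigma\in I$, and with it Theorem \ref{thm:main}(a).
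\end{remark}

\section{Endpoints and form domains: the two corrections}\label{sec:sharp}
This section proves the claims of Remark \ref{rem:corrections}. It plays no part in the proof of Theorem \ref{thm:main}.

\begin{example}[An eigenvalue crossing $\partial I$]\label{ex:endpoint}
Let $\HH_-=\{0\}$, let $\HH_+$ have an orthonormal basis $e_1,e_2,\dots$, and let $I$ be either interval. Take $\cA^\lambda e_k=(k+1)e_k$, $\fw^\lambda=0$, $\cP=1$ and
\[
\cK^\lambda=-2\ip{\cdot}{e_1}e_1-4\lambda\ip{\cdot}{f}f,\qquad f=\sum_{k\ge2}(k2^{-k})^{1/2}e_k .
\]
Hypotheses (i)-(v) hold. Let $3\le n\le\infty$. The vector $e_1$ lies in the kernel of $\widetilde{\cM}^\lambda_{\eps,n}$. On its orthogonal complement the perturbation has rank at most one, and $\sigma<1$ is an eigenvalue exactly when
\[
\lambda F_n(\sigma)=1,\qquad\text{where}\quad F_n(\sigma)=4\sum_{k=2}^n\frac{k2^{-k}}{k+1-\sigma}.
\]
On $(-\infty,1]$ the function $F_n$ increases continuously and strictly from $0$ to $2-2^{2-n}$. Put $\ell_n=(2-2^{2-n})^{-1}\in[\frac12,\frac23]$. For $\lambda\le\ell_n$ the spectrum in $I$ is $\{0\}$. For $\lambda>\ell_n$ there is one more eigenvalue below $1$, and it tends to $1$ as $\lambda\downarrow\ell_n$.

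Thus, with respect to $d_H$, the map $\Sigma_\eps(\cdot,n)$ is discontinuous at $\ell_n$, and $\Sigma(\cdot,\eps)$ is discontinuous at $\ell_\infty=\frac12$. Since $\ell_n$ decreases strictly to $\frac12$, we also have $d_H(\Sigma_\eps(\ell_n,n),\Sigma(\ell_n,\eps))\to1$, so the convergence is not uniform.
\end{example}

\begin{remark}\label{rem:exact}
This is the only obstruction. In the notation of Section \ref{sec:proof}, $d_H(S_j,S)\to0$ \emph{if and only if} the sets $S_j$ eventually avoid a fixed neighbourhood of $\partial I$. To see this, note that $S$ is finite. Otherwise there would be orthonormal eigenvectors $u_j\tow0$ of $\cM$ with eigenvalues tending to some $\sigma\in\overline I$, contradicting \eqref{eq:nonzero} for the constant sequence. So $S$ avoids a neighbourhood of $\partial I$, which makes the condition necessary. Its sufficiency follows from $d_I(S_j,S)\to0$, as in Step 2.
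\end{remark}

\begin{example}[Density in $\HH$ is not enough]\label{ex:core}
Let the forms satisfy (i), (ii) and (v), except that $\VV$ is dense in $\HH$ but not in $\dom{\fa}$. This happens in $L^2(0,\infty)$ for
\begin{align*}
\fa_+[u]&=\int(|u'|^2+2|u|^2)\,dx,&&u\in H^1,\\
\fw_+[u]&=\int(|u'|^2+x^2|u|^2)\,dx,&&u\in H^1_0,\ xu\in L^2.
\end{align*}
By symmetry we may suppose that the closure $\VV_0$ of $\VV\cap\HH_+$ in $\dom{\fa^0_+}$ is a proper subspace. As $\dom{\cA^0_+}$ is a core of $\fa^0_+$, there is $v\in\dom{\cA^0_+}\setminus\VV_0$ with $\fa^0_+[v]=1$. Put $f=\cA^0_+v$ and $\cK^\lambda=-\ip{\cdot}{f}f$, and let $\cP$ be the orthogonal projection onto the span of $f$. Then (iii) and (iv) hold, and $\cM^0_0v=0$.

Let $v_0$ be the $\fa^0_+$-orthogonal projection of $v$ onto $\VV_0$, so that $\theta:=\fa^0_+[v_0]<1$. For $u\in\VV_0$,
\[
|\ip{u}{f}|^2=|\fa^0_+[u,v_0]|^2\le\theta\,\fa^0_+[u].
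\]
For every $\eps>0$, therefore, the block diagonal operator $\cM^0_\eps$ has upper block at least $1-\theta$ and lower block at most $-1$. Hence $\Sigma(0,\eps)$ stays at distance at least $1-\theta$ from $\Sigma(0,0)$, both in $d_I$ and in $d_H$.
\end{example}

\section{An application: nontrivial kernels}\label{sec:app}
Take $\cA^\lambda_\pm=-\Delta+1$ in $L^2(\mathbb{R}^d)$. Let $\cK^\lambda$ satisfy (iii) and $\cK^\lambda=\cK^\lambda\cP$, where $\cP$ is multiplication by the indicator function of a ball. Then (iv) is Rellich's theorem. The forms $\fw_\pm[u]=\int(1+|x|^2)|u|^2\,dx$ satisfy (v), because the potential is confining and $C_c^\infty(\mathbb{R}^d)$ is dense in $H^1(\mathbb{R}^d)$. Here $\spec(\cA^\lambda_\pm)=[1,\infty)$ touches $\partial I$, but Remark \ref{rem:weakgap} applies. Theorem \ref{thm:main}(a) therefore answers Problem \ref{prob} for these operators on the whole of $(-1,1)$.

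The instability argument outlined in \cite[\S6]{BH} needs to pass from kernels of matrices to a kernel of $\cM^\lambda$, and this passage is unaffected by the corrections. Let $\eps_m\downarrow0$, and suppose that for each $m$ there are infinitely many $n$ for which $\widetilde{\cM}^{\lambda}_{\eps_m,n}$ is singular at some $\lambda=\lambda_{m,n}$. Let $\lambda_m$ be a limit point of $\lambda_{m,n}$ as $n\to\infty$, and let $\lambda_\infty$ be a limit point of $\lambda_m$. Proposition \ref{prop:main} with $\sigma=0$ shows first that each $\cM^{\lambda_m}_{\eps_m}$ has a nontrivial kernel, and then that $\cM^{\lambda_\infty}$ has one.

\end{document}
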